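# Scaling limits of random processes with immigration: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_k,\xi_k)$, $k\ge1$, be independent copies of a pair formed by a random process $X$ and a positive random variable $\xi$. Let $(S_k)$ be the random walk with steps $\xi_k$, and let $Y(t)=\sum_{k\ge0}X_{k+1}(t-S_k)$ be the associated random process with immigration. We find when $Y(t)/a(t)$ converges in distribution for a nondecreasing regularly varying $a$, and which laws occur as limits. No moments and no asymptotic regularity are required of $X$. Suppose that the renewal function varies regularly with index $\alpha\in[0,1]$ and that $X$ and $\xi$ are asymptotically independent. Then convergence is equivalent to three conditions of Gnedenko's type: the tail sums of the summands converge, and so do the mean and the variance of their truncated sum. The limit laws are characterized by a fractional derivative of order $\alpha$. They interpolate between the geometrically infinitely divisible and the self-decomposable laws. For normalizations of positive index we show that arbitrary laws of $\xi$ produce no further limits, and that for negligible summands regular variation of the renewal function is necessary. The criterion extends to finite-dimensional distributions, where it is sufficient under arbitrary dependence.

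## 1. Introduction

### 1.1. Random processes with immigration

Let $\xi$ be a positive random variable. Let $X=(X(t))_{t\in\mathbb R}$ be a measurable real-valued process, possibly dependent on $\xi$, whose paths are locally bounded and vanish on $(-\infty,0)$. Take independent copies $(X_k,\xi_k)$, $k\ge1$, of $(X,\xi)$ and put
$$S_0=0,\qquad S_k=\xi_1+\dots+\xi_k,\qquad \nu(t)=\#\{k\ge0:S_k\le t\},\qquad U(t)=\mathbb E\nu(t).$$
Following Iksanov, Marynych and Meiners [12], we call
$$Y(t)=\sum_{k\ge0}X_{k+1}(t-S_k)$$
a *random process with immigration*, and $X$ its *response*. Renewal shot noise, infinite-server queues and branching processes with immigration at renewal epochs are of this form.

### 1.2. Weak convergence of random processes with immigration

The scaling limits in [12] are derived under the following assumptions: $\xi$ is attracted to a stable law, $X$ has finite variance, its mean and covariance vary regularly, and a Lindeberg condition holds. In the infinite-mean case the limits are conditionally Gaussian given an inverse stable subordinator. Two basic questions remain. Which laws can be limits at all? Exactly when does convergence take place?

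For sums of independent variables the answers form the classical theory [6]. That theory does not apply to $Y$ when $\mathbb E\xi=\infty$, because the dependence between the summands survives in the limit, and the limit need not be infinitely divisible. We show that the classical criterion nevertheless holds, once the sum of truncated variances is replaced by the variance of the truncated sum (Theorem 2.1). We then classify the limit laws with no assumption on the law of $\xi$ (Theorem 2.3). For negligible summands we show that the one-dimensional limits of the form found in [12] are the only ones, and that they force regular variation (Theorem 2.4).

Unlike [12], we do not split $Y$ into two parts. By the Markov property, convergence of $Y$, or of a few expectations, already makes the process of partial sums tight and provides martingales for its limit points. These martingales determine the semimartingale characteristics of the limit.

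We do not treat convergence in the Skorokhod space or decreasing normalizations. Nor do we treat slowly varying normalizations in the finite-mean case, which are the subject of [10, 13].

### 1.3. Bibliographic comments and known results

For Poisson arrivals, convergence criteria follow from the theory of infinitely divisible laws; see [18]. Deterministic regularly varying responses were studied in [7, 9, 11, 15]. Random responses were studied in [12], with a functional version in [19] and an extension to non-renewal arrivals in [5]. The book [8] surveys the area. These results for non-Poisson arrivals give sufficient conditions. For $X=\mathbb 1_{[0,\infty)}$, the necessity of regular variation goes back to Darling and Kac [4].

Several of our ideas have precedents.

- Nonnegative additive functionals converge when their expectations converge uniformly. This is Dynkin's theorem, adapted to Markov chains in [16]. Our sufficiency proof is in the same spirit.
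- After Lamperti's time change, our limit laws become exponential functionals of Lévy processes; compare [9, 11]. Equation (2.1) is then a version of the stationarity equation of Behme and Lindner [1]; see also [2].
- In [1], uniqueness of the driving process is reduced to nonvanishing of a characteristic function on a dense set. We prove this nonvanishing by the nonlocality of fractional derivatives, an argument going back to M. Riesz [21].

### 1.4. Additional definitions

Put $n(0)=1$ and $n(t)=1/(1-\mathbb Ee^{-\xi/t})$ for $t>0$. This function increases to $\infty$. Concavity and Markov's inequality give, for $0<x\le 1$ and $\eta>0$,
$$U(t)\le e\,n(t),\qquad n(xt)\ge x\,n(t),\qquad \mathbb P\{S_k>\eta t\}\le\frac{k}{(1-e^{-\eta})n(t)}.\tag{1.1}$$
For $\alpha\in[0,1]$ consider the condition

**(R$_\alpha$)** $n$ (equivalently, $U$) is regularly varying with index $\alpha$.

For $\alpha<1$ this says that $\mathbb P\{\xi>t\}$ varies regularly with index $-\alpha$. Condition (R$_1$) holds whenever $\mathbb E\xi<\infty$.

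**Standing assumption.** The function $a:[0,\infty)\to(0,\infty)$ is nondecreasing and regularly varying with index $\rho\ge0$. We admit $\rho=0$ only when (R$_\alpha$) holds with $\alpha<1$.

Up to asymptotic equivalence, this covers the normalizations of [12]. A centering needs no separate notation. If $b$ is measurable, locally bounded and zero on $(-\infty,0)$, then $Y-b$ is the process with response $X(t)+b(t-\xi)-b(t)$.

We write
$$V_k(t)=\frac{X_{k+1}(t-S_k)}{a(t)},\qquad \tau_c(x)=\max(-c,\min(x,c)),\qquad T_c(t)=\sum_{k\ge0}\tau_c(V_k(t)).$$
We call $X$ and $\xi$ *asymptotically independent* if

**(AI)** $\ \sum_k\mathbb P\{|V_k(t)|>\delta,\ \xi_{k+1}>\delta t\}\to0$ for every $\delta>0$.

Let $W$ be the subordinator with $\mathbb Ee^{-\lambda W_s}=e^{-s\lambda^\alpha}$. Thus $W_s=s$ for $\alpha=1$, while for $\alpha=0$ the process jumps from $0$ to $\infty$ at an exponential time. Put $R=1-W$ and $\zeta=\inf\{s:W_s>1\}$. A *Lévy exponent* is a continuous function $\Psi$ with $\Psi(0)=0$ such that $e^{-\Psi}$ is an infinitely divisible characteristic function.

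**Definition 1.1.** For $(\alpha,\rho)\ne(1,0)$, the class $\mathcal L_{\alpha,\rho}$ consists of the laws with characteristic function
$$\psi(z)=\mathbb E\exp\Big(-\int_0^\zeta\Psi(zR_s^\rho)R_s^{-\alpha}\,ds\Big),\tag{1.2}$$
where $\Psi$ is a Lévy exponent. For $\alpha=1$ its Lévy measure is required to integrate $\log^+|x|$.

The class $\mathcal L_{1,\rho}$ is that of the self-decomposable laws [22, §17]. If $\alpha=0$ or $\rho=0$, then $\psi=1/(1+\Gamma(1-\alpha)\Psi)$ by Lemma 5.2, so we obtain the geometrically infinitely divisible laws [17].

Unspecified limits are taken as $t\to\infty$.

## 2. Main results

### 2.1. The convergence criterion

Consider the following conditions.

- **(G1)** There is a measure $N$ such that $\sum_k\mathbb Ef(V_k(t))\to\int f\,dN\in\mathbb R$ for every bounded continuous $f$ vanishing near $0$.
- **(G2)** $\mathbb ET_c(t)$ has a finite limit for every $c>0$.
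- **(G3)** $\operatorname{Var}T_c(t)$ has a finite limit for every $c>0$.

These quantities are given by single or double integrals against $U$.

**Theorem 2.1.** *Assume (R$_\alpha$) for some $\alpha\in[0,1]$ and at least one of the following:*

- *$X$ is independent of $\xi$;*
- *$\alpha=1$;*
- *(AI) holds.*

*Then $Y(t)/a(t)$ converges in distribution if and only if (G1)–(G3) hold. The limit law is determined by the limits in (G1)–(G3) and belongs to $\mathcal L_{\alpha,\rho}$. The exponent $\Psi$ in (1.2) is the only Lévy exponent satisfying*
$$\Psi(z)\psi(z)=D_r^\alpha\big(1-\psi(zr^\rho)\big)\big|_{r=1}\tag{2.1}$$
*in the sense of distributions in $z$. Here $D^\alpha$ is the Riemann–Liouville derivative on $(0,\infty)$.*

**Corollary 2.2.** *In the setting of Theorem 2.1, let $X\ge0$. Then $Y(t)/a(t)$ converges in distribution if and only if*
$$\int_{[0,t]}\mathbb E\big[1-e^{-sX(t-y)/a(t)}\big]\,dU(y)\to\Theta(s),\qquad s>0,$$
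*for some finite function $\Theta$ with $\Theta(0+)=0$.*

### 2.2. Arbitrary inter-arrival laws

**Theorem 2.3.** *(a) Let $\rho>0$ and let the law of $\xi$ be arbitrary. Assume that $X$ is independent of $\xi$ or that (AI) holds. If $Y(t)/a(t)$ converges in distribution, then the limit law belongs to $\mathcal L_{\alpha,\rho}$ for some $\alpha\in[0,1]$.*

*(b) Under (R$_\alpha$), every law in $\mathcal L_{\alpha,\rho}$ is the limit of $Y(t)/a(t)$ for some $X$ independent of $\xi$.*

Convergence alone does not imply (R$_\alpha$); see Example 3.3. It does when no single immigrant matters.

**Theorem 2.4.** *Let $\rho>0$, let $(X,\xi)$ be arbitrary, and assume that $\max_k|V_k(t)|\to0$ in probability. Then $Y(t)/a(t)$ converges in distribution to some $Z\not\equiv0$ if and only if*

- *(R$_\alpha$) holds for some $\alpha\in[0,1]$, and*
- *$\mathbb ET_1(t)$ and $\operatorname{Var}T_1(t)$ have finite limits, not both zero.*

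*In that case there are $\beta\in\mathbb R$ and $\gamma\ge0$ such that, with $\mathcal N$ standard normal and independent of $W$,*
$$Z\overset{d}=\beta\int_0^\zeta R_s^{\rho-\alpha}\,ds+\Big(\gamma\int_0^\zeta R_s^{2\rho-\alpha}\,ds\Big)^{1/2}\mathcal N.\tag{2.2}$$

For $0<\alpha<1$, the laws (2.2) are of the form found in Theorem 2.5 of [12].

**Corollary 2.5.** *Let $\rho>0$, let the law of $\xi$ be arbitrary, and let $X=h$ be deterministic. Then $Y(t)/a(t)$ has a nonzero limit in distribution if and only if*

- *$h(t)=o(a(t))$ and $U$ varies regularly, and*
- *$\mathbb EY(t)/a(t)$ and $\mathbb EY(t)^2/a(t)^2$ have finite limits, the second one positive.*

*The limit is then of the form (2.2).*

### 2.3. Finite-dimensional distributions

By regular variation it suffices to consider $\mathbf u=(u_1,\dots,u_m)\in(0,1]^m$. Put
$$V_k(t,\mathbf u)=\Big(\frac{X_{k+1}(u_jt-S_k)}{a(t)}\Big)_{j\le m},\qquad T(t,\mathbf u)=\sum_k\tau_1(V_k(t,\mathbf u)),\qquad \hat\xi_k=\min(\xi_k/t,2),$$
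where $\tau_1$ acts coordinatewise.

In analogy with [12], we say that $q_t(\mathbf u)$ converges *uniformly in strips* if, for every $\mathbf u$, $q_t(\mathbf u_t)\to q(\mathbf u)$ whenever $\mathbf u_t=\mathbf u+y_t(1,\dots,1)\in(0,1]^m$ and $y_t\to0$. For convergence in distribution, this applies to expectations of bounded continuous functions. The following limits are required to be finite and uniform in strips.

- **(F1)** There are measures $N_{\mathbf u}$ such that $\sum_k\mathbb Ef(V_k(t,\mathbf u),\hat\xi_{k+1})\to\int f\,dN_{\mathbf u}$ for every bounded continuous $f(x,w)$ that vanishes for small $|x|$.
- **(F2)** $\mathbb ET(t,\mathbf u)$ converges.
- **(F3)** The covariance matrix of $T(t,\mathbf u)$ converges.

**Theorem 2.6.** *Assume (R$_\alpha$) for some $\alpha\in[0,1]$.*

*(a) Let the dependence between $X$ and $\xi$ be arbitrary. If (F1)–(F3) hold for all $m$, then the finite-dimensional distributions of $\big(\nu(ut)/n(t),\,Y(ut)/a(t)\big)_{0<u\le1}$ converge uniformly in strips.*

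*(b) Under any of the three alternatives of Theorem 2.1, the converse holds as well. The first component of the limit is the inverse of $W$, and the second is infinitely divisible given $W$.*

## 3. Applications

**Example 3.1.** Assume (R$_\alpha$) with $\alpha<1$. Let $a\equiv1$ and let $X\ge0$ be independent of $\xi$, for instance a branching process. Corollary 2.2 decides whether $Y(t)$ converges. For the infinite-server queue, $X(t)=\mathbb 1_{\{\eta>t\}}$, the integral there equals $(1-e^{-s})\mathbb EY(t)$. Hence the number of busy servers converges in distribution if and only if its mean has a finite limit.

**Example 3.2.** Let $\xi$ have a density and satisfy (R$_\alpha$) with $\alpha>0$. Take $h(t)=\cos\omega t$ for $t\ge0$, where $\omega\ne0$, and put $\phi=\mathbb Ee^{-i\omega\xi}$. Then
$$(1-\phi)\sum_{k<\nu(t)}e^{-i\omega S_k}=1-e^{-i\omega S_{\nu(t)}}+M,\qquad M=\sum_{k<\nu(t)}e^{-i\omega S_k}(e^{-i\omega\xi_{k+1}}-\phi).$$
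Here $\mathbb EM=0$ and $\mathbb E|M|^2=(1-|\phi|^2)U(t)$. The same identity for $2\omega$ gives $\mathbb EM^2=O(1)$. So $\mathbb EY(t)=O(1)$ and $\operatorname{Var}Y(t)\sim\gamma U(t)$, where
$$\gamma=\frac{1-|\phi|^2}{2|1-\phi|^2}.$$
By Corollary 2.5, $Y(t)/\sqrt{n(t)}$ converges in distribution to $\sqrt{\gamma\zeta}\,\mathcal N$. The sum of the variances of the summands would not produce this constant.

**Example 3.3.** Let $\xi$ be arbitrary and put $a=0$ on $(-\infty,0)$. The function
$$B_t(s)=\mathbb E\,\frac{s(a(t)-a(t-\xi))}{1+sa(t-\xi)}$$
is a Bernstein function, so $1/(1+B_t)$ is the Laplace transform of a law. Let $X(t)$ be the quantile function of this law, evaluated at one uniform variable independent of $\xi$. Then $1/(1+sa(t))$ solves the recursion
$$\mathbb Ee^{-sY(t)}=\mathbb Ee^{-sX(t)}\int\mathbb Ee^{-sY(t-y)}\,\mathbb P\{\xi\in dy\},$$
which has only one bounded solution. Thus $Y(t)/a(t)$ is standard exponential for every $t$, whatever the law of $\xi$.

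**Example 3.4.** The restriction on dependence in Theorem 2.1 cannot be dropped. Assume (R$_\alpha$) with $0<\alpha<1$, let $a\equiv1$, and let $\eta$ be standard exponential and independent of $\xi$. Choose $0=t_0<t_1<\dots$ with $t_{j+1}/t_j\to\infty$. On $[t_j,t_{j+1})$ put
$$X(t)=\eta\mathbb 1_{\{\xi>t\}}\ \ (j\text{ even}),\qquad X(t)=\eta\,\mathbb P\{\xi>t\}\ \ (j\text{ odd}).$$
In both cases $X(t)+\eta'\mathbb 1_{\{\xi\le t\}}$ is standard exponential if $\eta'$ is an independent copy of $\eta$. Hence $Y(t)$ is standard exponential for all $t$. But along $t=t_{j+1}-1$ the sum in (G1) approaches $\mathbb Ef(\eta)$ and $0$ alternately.

## 4. Proofs of main results

We use the semimartingale theory of [14], with truncation function $\tau_1$. The *cumulant* of a semimartingale with characteristics $(B,C,\pi)$ is
$$K_s(z)=-iz\cdot B_s+\tfrac12z\cdot C_sz+\int\big(1-e^{iz\cdot x}+iz\cdot\tau_1(x)\big)\,\pi([0,s]\times dx).$$

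### 4.1. A priori bounds

For $x\le1$, suppressing $t$, put
$$V_k^x=\frac{X_{k+1}(xt-S_k)}{a(t)},\qquad A_k^x=\sum_{j<k}V_j^x,\qquad \bar A_k^x=\sum_{j<k}\tau_c(V_j^x),\qquad J_\delta^x=\#\{k:|V_k^x|>\delta\}.$$
We use two properties of these sequences.

*Markov property.* If $\sigma$ is a stopping time for $((X_k,\xi_k))_k$, then given the past, $(V^x_{\sigma+k})_k$ is a copy of the sequence started from $x-S_\sigma/t$.

*Scaling.* The sequence at $(t,x)$ equals $a(xt)/a(t)\le1$ times the sequence at $(xt,1)$.

"Uniformly" will mean uniformly in $x\le1$ and $t>0$. By scaling and local boundedness of paths, $A_\infty^x$ and $J^x_\delta$ are uniformly tight as soon as they are tight for $x=1$ and $t\to\infty$. We also need the following principle.

**(P)** *Let $g$ be bounded with $g(0)=0$. If $G^x=\sup_k|\sum_{j<k}g(V_j^x)|$ is uniformly tight, then each of its moments is uniformly bounded.*

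Indeed, if $\mathbb P\{G^x>L\}\le1/2$ for all $x$ and $t$, then the Markov property gives $\mathbb P\{G^x>l(L+\sup|g|)\}\le2^{-l}$ for $l\in\mathbb N$.

By hypothesis **(H)** we mean that one of the following holds:

- **(H1)** $Y(t)/a(t)$ converges in distribution;
- **(H2)** (F1)–(F3) hold for $m=1$.

**Lemma 4.1.** *Assume (H), and let $c,\delta>0$.*

*(a) The variable $\sup_k|A_k^x|$ is uniformly tight. All moments of $J_\delta^x$ and of $\sup_k|\bar A_k^x|$ are uniformly bounded.*

*(b) For every $\eta>0$,*
$$\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\sup_{\eta\le x\le1}\mathbb P\Big\{\max_{k\le\varepsilon n(t)}|A_k^x|>\delta\Big\}=0.$$

*(c) Let $\sigma(\eta)=\min\{k:x-S_k/t<\eta\}$. Then, uniformly for $x$ in compact subsets of $(0,1]$,*
$$\lim_{\eta\downarrow0}\limsup_{t\to\infty}\mathbb P\Big\{\sup_{k\ge\sigma(\eta)}|A_k^x-A^x_{\sigma(\eta)}|>\delta\Big\}=0.$$

*Proof. Step 1: tightness and (c).* The family $Y(t)/a(t)$ is tight. Under (H2), this is because it differs from the $L^2$-bounded variable $T_1(t)$ by a tight number of terms of tight size. So $A^x_\infty$ is uniformly tight. Stopping when $|A_k^x|$ first exceeds $2L$ gives
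$$\mathbb P\Big\{\sup_k|A_k^x|>2L\Big\}\,\inf_{x'\le1}\mathbb P\{|A_\infty^{x'}|\le L\}\le\mathbb P\{|A_\infty^x|>L\}.$$
Hence $\sup_k|A_k^x|$ is uniformly tight.

If $\rho>0$, (c) follows by the Markov property and scaling, since $a(\eta t)/a(t)\to\eta^\rho$. If $\rho=0$, then $\alpha<1$. By the Dynkin–Lamperti theorem [3, §8.6], the probability that some $x-S_k/t$ lies in $[0,\eta)$ is then small for small $\eta$, which again gives (c).

*Step 2: (b) under (H1).* By scaling and (1.1) it suffices to take $x=1$. Let $t\to\infty$ and $\varepsilon\to0$ along arbitrary sequences. Let $\sigma$ be the minimum of $\lfloor\varepsilon n(t)\rfloor$ and the first $k$ with $|A_k^1|>\delta$. By (1.1), $S_\sigma/t\to0$ in probability. If $\psi$ is the limiting characteristic function, the Markov property and the regular variation of $a$ give
$$\psi(z)=\psi(z)\,\mathbb Ee^{izA_\sigma^1}+o(1).$$
As $\psi\ne0$ near the origin, $A^1_\sigma\to0$ in probability. This is (b).

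*Step 3: (a).* We claim that $J_\delta^1$ is tight as $t\to\infty$. Under (H2) its mean is bounded. Under (H1), call a summand large if its modulus exceeds $\delta$. By (c), with high probability no summand from $\sigma(\eta)$ on is large. By (b), there is $\varepsilon>0$ with the following property: from any position in $[\eta,1]$, with probability at least $1/2$, none of the next $\varepsilon n(t)$ summands is large. The total number of summands is $\nu(t)$, and $\nu(t)/n(t)$ is tight. The claim follows.

Now $\sup_k|\bar A_k^x|\le(1+2J_c^x)\sup_k|A_k^x|$, and (P) yields (a).

*Step 4: (b) under (H2).* Take $x=c=1$ and $L=\lfloor\varepsilon n(t)\rfloor$. Fix a bounded continuous $f\ge0$ that vanishes near $0$ and equals $1$ outside $(-1,1)$. Put
$$F_t(x)=\sum_k\mathbb Ef(V_k^x),\qquad e_t(x)=\mathbb E\bar A_\infty^x,\qquad v_t(x)=\operatorname{Var}\bar A_\infty^x.$$
These functions are bounded by (a), and they converge as $t\to\infty$ and $x\uparrow1$ jointly. The sequence $M_k=\bar A^1_k+e_t(1-S_k/t)$ is a martingale, and
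$$\mathbb E\sum_{k<L}f(V_k^1)=F_t(1)-\mathbb EF_t(1-S_L/t),\qquad \mathbb E(M_L-M_0)^2=v_t(1)-\mathbb Ev_t(1-S_L/t).$$
By (1.1), both right-hand sides vanish as $t\to\infty$ and then $\varepsilon\to0$. So does $\max_{k\le L}|e_t(1-S_k/t)-e_t(1)|$, in probability. Doob's inequality gives (b). ∎

### 4.2. Limit points of the partial sums

Fix $\mathbf u$ and $\mathbf u_t\to\mathbf u$ as in Section 2.3. Every sequence $t\to\infty$ has a subsequence along which
$$\frac{n(t)}{n(t/\lambda)}\to\Phi(\lambda)=d\lambda+\int_{(0,\infty]}(1-e^{-\lambda w})\,\Pi(dw),\qquad\lambda>0,\tag{4.1}$$
where $\Phi$ is a Bernstein function with $\Phi(1)=1$. Under (R$_\alpha$), $\Phi(\lambda)=\lambda^\alpha$. Along such a subsequence put
$$W^t_s=\sum_{k\le sn(t)}\hat\xi_k,\qquad A^t_s=\sum_{k<\lfloor sn(t)\rfloor}V_k(t,\mathbf u_t).$$

**Lemma 4.2.** *Assume (H). Then $(W^t,A^t)$ is tight in the $J_1$-topology. Let $(W,A)$ be a limit point, and let $\mathcal F$ and $\mathcal G$ be the augmented filtrations of $(W,A)$ and of $W$.*

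*(a) $W$ is an $\mathcal F$-Lévy process. It is the subordinator with exponent $\Phi$, with jumps larger than $2$ reduced to $2$. The coordinate $A^{(j)}$ is constant from time $\zeta_j=\inf\{s:W_s>u_j\}$ on.*

*(b) For $f$ as in (F1), put*
$$\bar A_s=A_s-\sum_{r\le s}(\Delta A_r-\tau_1(\Delta A_r)),\qquad J^f_s=\sum_{r\le s}f(\Delta A_r,\Delta W_r).$$
*Jointly with $(W^t,A^t)$, the variables $A^t_\infty$, $T(t,\mathbf u_t)$ and $\sum_kf(V_k(t,\mathbf u_t),\hat\xi_{k+1})$ converge to $A_\infty$, $\bar A_\infty$ and $J^f_\infty$. For the last two, all moments converge. The same holds for other truncation levels. Under (R$_\alpha$), also $\nu(u_{t,j}t)/n(t)\to\zeta_j$ jointly.*

*(c) Under (AI), $W$ and $A$ have no common jumps. Condition (AI) holds if $X$ is independent of $\xi$ or if (R$_1$) holds.*

*Proof.* Convergence of $W^t$ is classical. For each coordinate of $A^t$ we verify Aldous's criterion [14, VI.4.5]. At a stopping time whose current position is at least $\eta$, use Lemma 4.1(b). Otherwise use Lemma 4.1(c). The independence of future increments of $W^t$ from the past of $(W^t,A^t)$ passes to the limit. Since $A^{t,(j)}$ is constant once $W^t$ exceeds $u_{t,j}$, (a) follows.

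Part (b) follows from [14, VI.3.16], the tightness of $\nu(t)/n(t)$ and Lemma 4.1(a).

A common jump in the limit would force common large jumps before the limit, which (AI) excludes. Under independence, the sum in (AI) equals $\mathbb P\{\xi>\delta t\}\,\mathbb EJ^1_\delta$, which tends to $0$. Under (R$_1$), it is at most $U(t)\mathbb P\{\xi>\delta t\}$, which tends to $0$ because $\Pi=0$. ∎

Reducing the jumps of $W$ does not affect any quantity used below. We make two further observations.

**Passing martingales to the limit.** Let $q_t$ be one of the quantities in (F1)–(F3). Alternatively, let it be the expectation of a bounded continuous function of $(Y(u_jt)/a(t))_j$ and, under (R$_\alpha$), of $\nu(\max_ju_jt)/n(t)$. Suppose that $q_t$ converges uniformly in strips in dimensions up to $m$. Let $q(y)$ be its limit at $\mathbf u-y(1,\dots,1)$, where coordinates with $u_j\le y$ contribute zero.

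The limit is the same along $y_t'\to y$ whenever $y\notin\{u_1,\dots,u_m\}$. If $\rho>0$, this is also true at $y=u_j$, because that coordinate is negligible by scaling and Lemma 4.1(a). So $q$ is continuous at all these points. If $\rho=0$, then $\alpha<1$ and the closed range of $W$ a.s. avoids every $u_j$. In either case $q(W)$ is càdlàg and jumps only when $W$ does.

By the Markov property, the conditional expectation of a terminal value is expressed through the current partial sums and $q_t$ at the current position. By Lemma 4.1(a) and [14, IX.1.12], the corresponding limiting expressions are $\mathcal F$-martingales.

**Decomposing $q(W)$.** Suppose that $q(W)$ is an $\mathcal F$-semimartingale. It is then a $\mathcal G$-semimartingale by Stricker's theorem [20, Theorem II.4]. Since $\mathcal G$-martingales are $\mathcal F$-martingales, its canonical decomposition is the same in both filtrations. Its predictable part $B^q$ is therefore a functional of $W$ that depends only on $q$. It is continuous, since $W$ has no predictable jumps. The martingale part is purely discontinuous.

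### 4.3. Proof of Theorem 2.6(a)

Let $q_f$, $q_1$ and $q_2$ be the limit functions in (F1), (F2) and (F3). For every limit point $(W,A)$, the processes
$$J^f+q_f(W),\qquad M=\bar A+q_1(W),\qquad MM^{\top}+q_2(W)\tag{4.2}$$
are martingales. We read off the characteristics of $(W,A)$ from them.

*Jumps.* By the first martingale, the compensator of $J^f$ is $-B^{q_f}$. As $f$ varies, this determines the compensator of the jump measure of $(A,W)$ on $\{x\ne0\}$. On $\{x=0\}$ it is then determined by the Lévy measure of $W$.

*Drift.* Let $e=\lim\mathbb ET_1(t)$, and let $N$ be the first marginal of the measure in (F1) for $m=1$, $u=1$. Scaling shows that for $y<u_j$ the $j$th coordinate of $q_1(y)$ equals
$$ce+\int_{|x|>1}\big(\tau_1(cx)-c\,\tau_1(x)\big)\,N(dx),\qquad c=(u_j-y)^\rho\le1.$$
This has bounded variation in $c$, since both terms of the integrand are bounded and monotone in $c$. So $q_1(W)$ has finite variation. By the second martingale, $A$ is a semimartingale with first characteristic $-B^{q_1}$.

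*Continuous part.* The processes $A$ and $M$ have the same continuous martingale part, and the third martingale gives $\langle M\rangle=-B^{q_2}$. The second characteristic of $A$ is therefore $-B^{q_2}$ minus the compensator of $\sum\Delta M\,\Delta M^\top$. That compensator is already determined, because
$$\Delta M=\tau_1(\Delta A)+q_1(W_-+\Delta W)-q_1(W_-).$$

Thus the characteristics of $(W,A)$ are continuous $\mathcal G$-predictable functionals of $W$. They depend neither on the subsequence nor on the choice of $\mathbf u_t$. By Lemma 5.1, all limit points have the same law, and Lemma 4.2(b) completes the proof. For a given $m$, only the hypotheses in dimensions up to $m$ were used. ∎

### 4.4. Proofs of Theorem 2.1, Corollary 2.2 and Theorem 2.6(b)

Let $\psi$ be a characteristic function. Put $r_+^\rho=r^\rho$ for $r>0$, and $r_+^\rho=0$ for $r\le0$, even if $\rho=0$. For $\varphi\in C_c^\infty(\mathbb R)$ define
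$$g_\varphi(v,r)=\int\varphi(z)e^{izv}\psi(zr_+^\rho)\,dz.$$
The substitution $z\mapsto zr^{-\rho}$ shows that $g_\varphi$ is smooth on $\mathbb R\times(0,\infty)$. For a Bernstein function $\Phi$ as in (4.1), not necessarily normalized, put
$$\mathcal Wg(r)=-d\,g'(r)+\int\big(g(r-w)-g(r)\big)\,\Pi(dw).$$
Call a pair $(\Phi,\Psi)$, with $\Psi$ a Lévy exponent, *admissible* for $\psi$ if
$$\int\varphi(z)\Psi(z)\psi(z)\,dz=\mathcal Wg_\varphi(0,\cdot)(1)\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R).\tag{4.3}$$
For $\Phi(\lambda)=\lambda^\alpha$, this is the meaning of (2.1).

**Lemma 4.3.** *Assume (AI) and that $Y(t)/a(t)$ converges in distribution to $Z$, with characteristic function $\psi$. Let $A$ be the $j$th coordinate of a limit point. Put $R=u_j-W$ and $\sigma=\inf\{s:R_s<\eta\}$, where $0<\eta<u_j$. Then $A$ stopped at $\sigma$ is an $\mathcal F$-semimartingale with cumulant $\int_0^{s\wedge\sigma}\kappa_r(z)\,dr$. For almost all $(s,\omega)$ with $s<\sigma$, the pair*
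$$\big(\Phi(\cdot/R_s),\ \kappa_s(\cdot\,R_s^{-\rho})\big)$$
*is admissible for $\psi$.*

*Proof.* By Section 4.2, $g(A,R)$ is a martingale whenever $g(v,r)=\mathbb Ef(v+r_+^\rho Z)$ with $f$ bounded and continuous.

First take $f=\arctan$. Since $xf'(x)$ and $x^2f''(x)$ are bounded, $g$ is $C^2$ on $\mathbb R\times(0,\infty)$. Moreover $\partial_vg>0$. By the implicit function theorem, on $[0,\sigma)$ the process $A$ is a $C^2$ function of the semimartingale $(g(A,R),R)$. Hence $A$ stopped at $\sigma$ is a semimartingale.

Choose a predictable increasing process $Q$ that dominates both its characteristics and Lebesgue measure [14, II.2.9]. Write $dK_s(z)=\tilde\kappa_s(z)\,dQ_s$ and $ds=\theta_s\,dQ_s$, where each $\tilde\kappa_s$ is a Lévy exponent.

Apply Itô's formula to $g_\varphi(A,R)$ on $[0,\sigma]$, treating the final jump separately. Since $A$ and $W$ have no common jumps, the predictable part of finite variation has $Q$-density
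$$\theta_s\,\mathcal Wg_\varphi(A_{s-},\cdot)(R_{s-})-\int\varphi(z)e^{izA_{s-}}\tilde\kappa_s(z)\psi(zR_{s-}^\rho)\,dz.\tag{4.4}$$
As $g_\varphi(A,R)$ is a martingale, (4.4) vanishes almost everywhere. By separability of $C_c^\infty$, the null set can be chosen independently of $\varphi$. We may therefore replace $\varphi(z)$ by $\varphi(z)e^{-izA_{s-}}$, which removes $A_{s-}$ from (4.4).

Where $\theta_s=0$, it follows that $\tilde\kappa_s$ vanishes near the origin, and hence everywhere. So $dK=\kappa_s\,ds$ with $\kappa=\tilde\kappa/\theta$. The substitution $z\mapsto zR_{s-}^{-\rho}$ turns the vanishing of (4.4) into the asserted admissibility. ∎

*Proof of Theorem 2.1. Necessity.* By Lemma 4.2(c), (AI) holds. Here $\Phi(\lambda/r)=r^{-\alpha}\lambda^\alpha$. By Lemma 4.3, the pair $(\lambda^\alpha,\Psi)$ is admissible for some $\Psi$. By Lemma 5.2, this $\Psi$ is unique and $\psi$ is given by (1.2). Uniqueness forces
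$$\kappa_s(z)=R_s^{-\alpha}\Psi(zR_s^\rho)\tag{4.5}$$
for every limit point.

By Lemma 5.1, given $W$, the process $A$ stopped at $\sigma$ has independent increments with this cumulant. By Lemma 4.1(c), $\sup_{s\ge\sigma}|A_s-A_\sigma|\to0$ in probability as $\eta\downarrow0$. So all limit points have the same law, and Lemma 4.2(b) gives (G1)–(G3).

*Sufficiency.* We check (F1)–(F3) for $m=1$. By (G1) and (P), each $J_\delta^x$ is bounded in $L^2$, and (AI) follows as in Lemma 4.2(c). For $u_t\to u$ we have $V_k(t,u_t)=c_tV_k(u_tt)$, where $c_t=a(u_tt)/a(t)\to u^\rho$. So (G1) and (AI) give (F1), with $N_u$ carried by $\{w=0\}$. Further,
$$T(t,u_t)=c_t\,T_{1/c_t}(u_tt),\qquad |T_c-T_{c'}|\le|c-c'|\,J^1_{\min(c,c')}.$$
So (G2) and (G3) give (F2) and (F3). Now apply Section 4.3. ∎

*Proof of Corollary 2.2.* By the continuity theorem for Bernstein functions, the stated condition is equivalent to (G1) and (G2). It remains to see that (G3) is not needed for sufficiency when $X\ge0$. It was used in three places.

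- In Step 1 of Lemma 4.1, boundedness of the mean of $T_1\ge0$ suffices.
- In Step 4, the identity $\mathbb E\bar A_L^1=e_t(1)-\mathbb Ee_t(1-S_L/t)$ replaces Doob's inequality.
- In Section 4.3, the second characteristic is zero because $A$ is nondecreasing. ∎

*Proof of Theorem 2.6(b).* Assume the joint convergence. Then (H1) and (AI) hold. Let $(W,A)$ be a limit point. By (4.5), each coordinate of $A$ is a semimartingale with absolutely continuous characteristics, and hence so is $A$. (For $\alpha=1$, the logarithmic moment makes (4.5) integrable up to $\zeta_j$.) Let $K$ be the cumulant of $A$.

Put $u_*=\max_ju_j$ and $\zeta_*=\max_j\zeta_j$. Fix $z\in\mathbb R^m$. For $\lambda\in\mathbb N_0$ let $q^\lambda$ be the limit function of
$$\mathbb E\exp\Big(i\sum_jz_j\frac{Y(u_jt)}{a(t)}-\lambda\frac{\nu(u_*t)}{n(t)}\Big).$$
Then $\exp(iz\cdot A_s-\lambda\min(s,\zeta_*))\,q^\lambda(W_s)$ is a martingale. So $q^\lambda(W)$ is a semimartingale. It has no continuous martingale part and no jumps in common with $A$. The product rule gives
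$$q^\lambda(W_{s-})\,\big(dK_s(z)+\lambda\,ds\big)=dB_s^{q^\lambda},\qquad s\le\zeta_*.\tag{4.6}$$
We claim that for each $y<u_*$ outside $\{u_1,\dots,u_m\}$, some $q^\lambda(y)$ is nonzero.

*Case $\alpha=1$.* Here $W_s=s$, and (4.6) reads $dq^0=q^0\,dK$. Since $q^0(u_*)=1$, the function $q^0$ has no zeros.

*Case $\alpha<1$.* Consider a limit point started from $\mathbf u-y(1,\dots,1)$, and denote its terminal value and passage time again by $A_\infty$ and $\zeta_*$. If all $q^\lambda(y)$ vanished, uniqueness of Laplace transforms would give
$$\mathbb E\big[e^{iz\cdot A_\infty}\mid\zeta_*\le\varepsilon\big]=0\qquad\text{for all }\varepsilon>0.$$
But a passage in a short time occurs through one large jump: given $\zeta_*\le\varepsilon$, we have $W_{\zeta_*-}\to0$ in probability as $\varepsilon\downarrow0$. By (4.5), each coordinate of $A_\infty$ then tends to $0$ in conditional probability. This is a contradiction, and the claim follows.

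Consequently (4.6) determines $K$ as a functional of $W$, the same for all limit points. By Lemma 5.1, the law of $(W,A)$ is unique, and $A$ has independent increments given $W$. Lemma 4.2(b) gives (F1)–(F3), uniformly in strips. ∎

### 4.5. Proofs of Theorems 2.3 and 2.4 and Corollary 2.5

*Proof of Theorem 2.3. (a)* Let $\psi$ be the limiting characteristic function. Call $\Phi$ admissible if $(\Phi,\Psi)$ is admissible for some $\Psi$. By Lemma 5.3, the admissible functions form a closed convex cone.

Let $\Phi$ be any limit in (4.1), and apply Lemma 4.3 with $u=1$. Since $R_s\to1$ as $s\downarrow0$, the function $\Phi(\cdot/r)$ is admissible along some sequence $r\to1$. Hence $\Phi$ is admissible. For $c>0$, the dilation
$$\Phi^{(c)}(\lambda)=\Phi(c\lambda)/\Phi(c)$$
is also a limit in (4.1), obtained by replacing $t$ with $t/c$.

Let $\mathcal K$ be the set of Bernstein functions $\Phi$ with $\Phi(1)=1$ all of whose dilations are admissible. It contains every limit in (4.1). It is convex, compact under pointwise convergence, and mapped continuously into itself by each dilation.

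By the Schauder–Tychonoff theorem, the dilation with $c=2^{2^{-l}}$ has a fixed point in $\mathcal K$ for each $l\in\mathbb N$. The sets of these fixed points are compact and decrease in $l$. A common element is, by continuity, fixed by all dilations. It satisfies $\Phi(c\lambda)=\Phi(c)\Phi(\lambda)$, so $\Phi(\lambda)=\lambda^\alpha$ with $\alpha\in[0,1]$. By Lemma 5.2, the limit law belongs to $\mathcal L_{\alpha,\rho}$.

*(b)* Let $\mathcal X$ be a Lévy process with exponent $\Psi$, independent of $\xi$. Put $X(t)=a(t)\mathcal X(1/n(t))$ for $t\ge0$. Then
$$\mathbb Ee^{izY(t)/a(t)}=\mathbb E\exp\Big(-\sum_{k<\nu(t)}\frac{\Psi\big(z\,a(t-S_k)/a(t)\big)}{n(t-S_k)}\Big).$$
By the convergence of $W^t$ and the uniform convergence theorem, the sum over $t-S_k\ge\eta t$ converges in distribution to the integral in (1.2) taken up to $\inf\{s:R_s<\eta\}$. If $\alpha<1$, the remaining sum is empty with high probability.

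If $\alpha=1$, put $\Psi^*(z)=\sup_{|w|\le|z|}|\Psi(w)|$. By (1.1), the expected number of $k$ with $t-S_k\in(s/2,s]$ is at most $2e\,n(s/2)$. Potter's bound [3, Theorem 1.5.6] then bounds the expected modulus of the remaining sum by
$$C\sum_{l:\,2^{-l}\le2\eta}\Psi^*(Cz2^{-l\rho/2})+o(1).$$
This is small for small $\eta$, because the logarithmic moment gives $\int_0^1\Psi^*(z)\,dz/z<\infty$. ∎

*Proof of Theorem 2.4.* We have $J^1_\delta\to0$ in probability, and hence in $L^2$ by (P). So (AI) holds, (G1) holds with $N=0$, and $T_c-T_1\to0$ in $L^2$.

The "if" part now follows from Theorem 2.1. Limit points $A$ are continuous, so $\Psi(z)=-i\beta z+\gamma z^2/2$, and (1.2) becomes (2.2). The limit is nonzero because the moments of $T_1(t)$ converge.

For the converse, assume convergence to $Z\not\equiv0$. By Lemma 4.1(a), all moments $\mu_l=\mathbb EZ^l$ are finite, and $\mu_l>0$ for even $l$. Define $\mathcal K$ as in the previous proof, but allow only exponents of the form $-i\beta z+\gamma z^2/2$. It is still convex, compact and invariant under dilations, and it contains all limits in (4.1). It suffices to prove that $\mathcal K$ is a single point. That point is then some $\lambda^\alpha$, and (4.1) gives (R$_\alpha$). The convergence of the mean and variance follows from Lemma 4.1(a).

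Since $\psi$ is smooth, (4.3) holds pointwise in $z$. Differentiating $l$ times at $0$ gives
$$\Lambda(l\rho)\,\mu_l=\beta l\mu_{l-1}+\gamma\binom l2\mu_{l-2},\qquad\text{where }\Lambda(p)=dp+\int\big(1-(1-w)_+^p\big)\,\Pi(dw).\tag{4.7}$$

*Step 1: $\mathcal K$ is a point or a segment.* By (4.7), the sequences $(\Lambda(2j\rho))_{j\ge1}$ of all $\Phi\in\mathcal K$ lie in one two-dimensional space. Put $x=(1-w)_+^{2\rho}$. The first term and the successive differences of such a sequence are
$$2\rho d+\int x^j(1-x)\,\Pi(dw),\qquad j\ge0.$$
These are the moments of a finite measure on $[0,1]$. So any three elements of $\mathcal K$ satisfy a nontrivial linear relation as far as $d$, $\Pi|_{(0,1)}$ and $\Pi[1,\infty]$ are concerned.

By dilation, the same holds with any level $L$ in place of $1$. The spaces of these relations are nontrivial subspaces of $\mathbb R^3$ and decrease in $L$. Hence any three elements of $\mathcal K$ are linearly dependent. Since $\Phi(1)=1$ on $\mathcal K$, Step 1 follows.

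*Step 2: $\mathcal K$ is not a segment.* Suppose it is. Every dilation is the square of a homeomorphism of $\mathcal K$, and so fixes both endpoints. The endpoints are therefore $\lambda^{\alpha_1}$ and $\lambda^{\alpha_2}$ with $\alpha_1<\alpha_2$. For them,
$$\Lambda_i(p)=\frac{\Gamma(p+1)}{\Gamma(p+1-\alpha_i)}\sim p^{\alpha_i},\qquad p\to\infty,$$
so $\Lambda_1/\Lambda_2\to0$.

By Lemma 5.2, $Z$ has a representation (2.2) with parameters $(\alpha_i,\beta_i,\gamma_i)$ for $i=1,2$. Now $\gamma_i>0$ if and only if $Z$ takes both signs. Thus $\gamma_1$ and $\gamma_2$ are both zero or both positive.

If both are zero, (4.7) gives $\Lambda_1(l\rho)/\Lambda_2(l\rho)=\beta_1/\beta_2\ne0$ for even $l$. This is a contradiction.

If both are positive, put $p_l=(l(l-1)\mu_{l-2}/\mu_l)^{1/2}$ for even $l$. Since $\mu_{l-1}^2\le\mu_l\mu_{l-2}$, (4.7) gives
$$\Lambda_i(l\rho)=\tfrac12\gamma_ip_l^2+O(p_l).$$
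As $\Lambda_2\to\infty$, we have $p_l\to\infty$. Then $\Lambda_1(l\rho)/\Lambda_2(l\rho)\to\gamma_1/\gamma_2>0$, again a contradiction. ∎

*Proof of Corollary 2.5.* If $Y(t)/a(t)$ converges, Lemma 4.1(b) gives $h(t)/a(t)=A_1^1\to0$. If $h=o(a)$, then $\sup_{s\le t}|h(s)|/a(t)\to0$. So the summands are negligible, and $T_1(t)=Y(t)/a(t)$ for large $t$. Apply Theorem 2.4. ∎

## 5. Auxiliary results

**Lemma 5.1.** *Let $W$ be a subordinator with respect to a filtration $\mathcal F$, and let $\mathcal G$ be its own filtration. Let $A$ be an $\mathcal F$-semimartingale with $A_0=0$. Suppose that the characteristics of $(W,A)$ are given continuous $\mathcal G$-predictable functionals of $W$. Then the law of $(W,A)$ is unique. If $W$ and $A$ have no common jumps, then given $W$, the process $A$ has independent increments, with the same cumulant.*

*Proof.* Let $z(\cdot)$ be a deterministic step function, and put $E_s=\exp(i\int_0^sz(r)\cdot dA_r)$. By Itô's formula,
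$$dE=E_-\,(dM-dK).$$
Here $M$ is a local martingale and $K$ is the cumulant integrated along $z(\cdot)$. Both $K$ and $\langle M,\bar M\rangle$ are continuous functionals of $W$, determined by the characteristics. Let $Q_s$ be the sum of $s$, the variation of $K$ on $[0,s]$, and $\langle M,\bar M\rangle_s$. Put $\sigma_r=\inf\{s:Q_s\ge r\}$.

Let $G$ be bounded and $\mathcal G_{\sigma_r}$-measurable. The martingale $G_s=\mathbb E[G\mid\mathcal G_s]$ is also an $\mathcal F$-martingale. By [14, III.4.34], $G_s-G_0$ is the integral of some $\mathcal G$-predictable $H(s,w)$ against the compensated jump measure of $W$. With $\pi$ the compensator of the joint jump measure,
$$\langle M,G\rangle=\int_{\{w\ne0\}}H(s,w)\big(e^{iz(s)\cdot x}-1\big)\,\pi(ds,dw,dx).$$
This too is a continuous $\mathcal G$-adapted process determined by the characteristics.

Let $\hat E$ be the $\mathcal G$-optional projection of $E$. Since $W$ is an $\mathcal F$-Lévy process, $\hat E_s=\mathbb E[E_s\mid W]$. Integration by parts and projection yield
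$$\mathbb E[G\hat E_{\sigma_r}]=\mathbb EG+\mathbb E\int_0^{\sigma_r}\hat E_s\,\big(d\langle M,G\rangle_s-G_s\,dK_s\big).\tag{5.1}$$

Let $D$ be the difference of two bounded càdlàg $\mathcal G$-adapted solutions of (5.1), and take for $G$ the complex conjugate of $D_{\sigma_r}$. The Kunita–Watanabe, Cauchy–Schwarz and Doob inequalities give
$$\mathbb E|D_{\sigma_r}|^2\le(1+2\sqrt r)^2\;\mathbb E\int_0^{\sigma_r}|D_s|^2\,dQ_s=(1+2\sqrt r)^2\int_0^r\mathbb E|D_{\sigma_p}|^2\,dp.$$
By Gronwall's lemma, $D=0$. So the conditional finite-dimensional distributions of $A$ given $W$ are unique.

Without common jumps, $\langle M,G\rangle=0$, and $e^{-K}$ solves (5.1). This proves the last assertion. ∎

**Lemma 5.2.** *Let $(\alpha,\rho)\ne(1,0)$. The pair $(\lambda^\alpha,\Psi)$ is admissible for $\psi$ if and only if $\psi$ and $\Psi$ are related as in Definition 1.1. For a given $\psi$ there is at most one such $\Psi$.*

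*Proof.* Let $\sigma=\inf\{s:R_s<\eta\}$. Given the stable subordinator $W$, let $A$ have independent increments with cumulant $\int_0^{s\wedge\sigma}R_r^{-\alpha}\Psi(zR_r^\rho)\,dr$. By the computation leading to (4.4), admissibility is equivalent to $e^{izA}\psi(zR_+^\rho)$, stopped at $\sigma$, being a martingale for all $z$ and $\eta$.

If (1.2) holds, this martingale property follows from the Markov property and self-similarity of $W$. Conversely, the martingale property gives
$$\psi(z)=\mathbb E\Big[\exp\Big(-\int_0^\sigma\Psi(zR_s^\rho)R_s^{-\alpha}\,ds\Big)\,\psi\big(z(R_\sigma)_+^\rho\big)\Big].$$
As $\eta\downarrow0$ the last factor tends to $1$, and (1.2) follows. For $\alpha=1$, convergence of these integrals forces the logarithmic moment [22, Theorem 17.11].

For uniqueness of $\Psi$ it suffices, by (4.3), to show that $\psi$ does not vanish on an interval.

*Case $\alpha=0$ or $\rho=0$.* Equation (4.3) reads $\Psi\psi=(1-\psi)/\Gamma(1-\alpha)$, so $\psi$ has no zeros.

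*Case $\alpha=1$.* Equation (4.3) is the linear differential equation $\rho z\psi'=-\Psi\psi$, so again $\psi$ has no zeros.

*Case $0<\alpha<1$ and $\rho>0$.* Put $p(r)=\psi(r_+^\rho)$. Since $\psi(-z)=\overline{\psi(z)}$, we may suppose that $p=0$ on some interval $(r_1,r_2)\subset(0,\infty)$. Test functions supported in $(r_1^\rho,r_2^\rho)$ give
$$\int_0^\infty p(r_1-v)\,(v+x)^{-1-\alpha}\,dv=0,\qquad0<x<r_2-r_1.$$
The left-hand side is analytic in $x>0$, so it vanishes for all $x>0$. Up to a constant factor, it is the Laplace transform of
$$\lambda\mapsto\lambda^\alpha\int_0^\infty e^{-\lambda v}p(r_1-v)\,dv.$$
Two applications of the uniqueness theorem for Laplace transforms give $p=0$ almost everywhere on $(-\infty,r_1)$. But $p=1$ on $(-\infty,0]$. ∎

**Lemma 5.3.** *Let $\rho>0$ and fix $\psi$. The Bernstein functions $\Phi$ that form an admissible pair with some $\Psi$ constitute a convex cone, closed under pointwise convergence. The same holds if only exponents without jump part are allowed.*

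*Proof.* Convexity holds because (4.3) is linear in $(\Phi,\Psi)$.

Let $(\Phi_j,\Psi_j)$ be admissible and $\Phi_j\to\Phi$. The measures $d_j\delta_0+(1-e^{-w})\Pi_j(dw)$ converge weakly on $[0,\infty]$. As $\rho>0$, the function $g_\varphi(0,\cdot)$ is continuous on $\mathbb R$. So the right-hand sides of (4.3) converge. Write
$$\Psi_j(z)=-i\beta_jz+\int\frac{1-e^{izx}+iz\tau_1(x)}{\min(x^2,1)}\,G_j(dx),$$
where $G_j$ is a finite measure and the integrand equals $z^2/2$ at $x=0$. Put $m_j=|\beta_j|+G_j(\mathbb R)$.

Suppose first that $(m_j)$ is bounded. Along a subsequence, $\beta_j\to\beta$ and $G_j\to G$ weakly on $[-\infty,\infty]$. By the Riemann–Lebesgue lemma, the left-hand sides of (4.3) converge to $\int\varphi\,(\Psi+p)\,\psi\,dz$, where $\Psi$ is a Lévy exponent and $p=G\{\pm\infty\}$.

Take $\int\varphi=1$, replace $\varphi$ by $\varphi(\cdot/\varepsilon)/\varepsilon$, and let $\varepsilon\downarrow0$. The left-hand side of the limiting identity tends to $p$. The right-hand side tends to $0$, because $g_\varphi(0,\cdot)\to1$ uniformly on $(-\infty,1]$ and its derivative tends to $0$ uniformly on $[1/2,1]$. So $p=0$, and $(\Phi,\Psi)$ is admissible. If all $G_j$ are carried by $\{0\}$, so is $G$.

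If instead $m_j\to\infty$ along a subsequence, divide (4.3) by $m_j$ and argue in the same way. We obtain $(\Psi+p)\psi=0$ with $|\beta|+G[-\infty,\infty]=1$. Then $\Psi+p$ vanishes near the origin. This forces $p=0$, $G=0$ and $\beta=0$, a contradiction. ∎
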